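\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}

\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{An Arithmetic Cone Theorem for Divisorial Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, apart from finitely many exceptions, the $(K_{X}+\Delta)$-non-positive divisorial rays of a klt pair are vectors of bounded norm in finitely many hyperbolic lattices whose orthogonal groups preserve the intersection form. In particular they lie in finitely many orbits of an arithmetic group, and a simply connected smooth projective threefold has finitely many $K_{X}$-negative extremal rays up to diffeomorphism. An example shows that small rays must be excluded in every dimension at least four.
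\end{abstract}

\maketitle

\section{Introduction}

A complex projective variety $X$ may admit infinitely many minimal model programs. Batyrev \cite{batyrev} proposed to record their outcomes in the cone of nef curves, and Lehmann \cite{lehmann} and Araujo \cite{araujo} proved cone theorems in this setting. The local questions raised by this work have since been answered. Birkar's boundedness theorem \cite{birkar} shows that coextremal rays accumulate only along $K_{X}^{\perp}$ (see \cite{choigongyo}), the rational curves that generate them are supplied by \cite{xu} and \cite{chentseng}, and Hashizume \cite{hashizume} has proved termination for klt pairs with big boundary.

These results give finiteness after $K_{X}$ is perturbed by an ample divisor. They do not explain how an infinite set of outcomes can arise, or what structure it has. The argument of \cite[Section 6]{lehmann} locates the source of the problem: if flips terminate, K\"onig's Lemma shows that there are infinitely many outcomes only when some intermediate model has infinitely many negative extremal rays. At most $\dim X$ of these rays are of fiber type. Our goal is to determine the structure of the divisorial ones.

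The model is the case of surfaces. A surface can carry infinitely many $(-1)$-curves, but they all have the same norm in a hyperbolic lattice, so they lie in finitely many orbits of its orthogonal group. In dimension $n$ the intersection form $x \mapsto x^{n}$ has degree $n$, and a form of degree at least three usually has only finitely many symmetries. Nevertheless the same conclusion holds. Let $\Gamma_{X}$ denote the group of automorphisms of the lattice $N^{1}(X)_{\Z}$ that preserve the intersection form. By a \emph{divisorial ray} of a pair $(X,\Delta)$ we mean an extremal ray $R$ of $\overline{NE}_{1}(X)$ with $(K_{X}+\Delta) \cdot R \leq 0$ that defines a divisorial contraction; we write $E_{R}$ for the exceptional divisor.

\begin{thrm} \label{orbits}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair. The divisorial rays of $(X,\Delta)$ are contained in finitely many orbits of $\Gamma_{X}$.
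\end{thrm}

When $K_{X}+\Delta \equiv 0$, the Morrison--Kawamata cone conjecture (see \cite{totaro}) predicts that there are finitely many orbits under $\mathrm{Aut}(X,\Delta)$. Theorem \ref{orbits} proves the numerical consequence of this prediction for divisorial rays, in every dimension. For $K_{X}$-negative rays one cannot expect to use automorphisms, as the blow-up of $\PP^{2}$ at nine very general points shows.

Theorem \ref{orbits} follows from a more precise statement: infinitely many divisorial rays force the intersection form to be built from a quadratic form.

\begin{thrm} \label{structure}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair of dimension $n$. There are finitely many decompositions $N^{1}(X)_{\Q} = W_{a} \oplus V_{a}$ (possibly none), and quadratic forms $q_{a}$ on $W_{a}$, such that:
\begin{enumerate}
\item $q_{a}$ has signature $(1,r_{a}-1)$, where $r_{a} = \dim W_{a} \geq 3$.
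\item For $w \in W_{a}$ and $z \in V_{a}$, the intersection number $(w+z)^{n}$ is a polynomial in $q_{a}(w)$ and $z$.
\item For all but finitely many divisorial rays $R$ there is an index $a$ such that $[E_{R}] \in W_{a}$ and $R$ is spanned by the linear form $w+z \mapsto q_{a}(E_{R},w)$.
\item The numbers $q_{a}(E_{R})$ arising in (3) are negative and take finitely many values.
\end{enumerate}
\end{thrm}

Two examples show the range of possibilities. If $X$ is the product of a smooth variety with a rational surface $S$ having infinitely many $(-1)$-curves, one of the $W_{a}$ comes from $N^{1}(S)$. If $X$ is a hyperk\"ahler manifold, the Fujiki relation $x^{n} = c\,q(x)^{n/2}$ of \cite{fujiki} gives (2). Thus Theorem \ref{structure} says that a partial Fujiki relation holds on every variety with infinitely many divisorial rays.

A smooth threefold has no small $K_{X}$-negative rays. In this case the symmetries and the lattices both have a geometric meaning.

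\begin{thrm} \label{threefolds}
Let $X$ be a simply connected smooth projective threefold.
\begin{enumerate}
\item The $K_{X}$-negative extremal rays are contained in finitely many orbits of the diffeomorphism group of $X$ acting on $H_{2}(X,\R)$.
\item There are finitely many almost holomorphic fibrations $X \dashrightarrow S_{a}$ onto surfaces such that, for all but finitely many of these rays $R$, the divisor $E_{R}$ is vertical for one of the fibrations.
\end{enumerate}
\end{thrm}

The intersection form has long been used to constrain contractions, notably by Wilson \cite{wilson} and Wi\'sniewski \cite{wisniewski}. The closest earlier result is due to Cascini and Tasin \cite{cascinitasin}. They prove a finiteness theorem for the blow-downs of a smooth threefold whose cubic form has non-zero discriminant, and the idea of treating contractions as integral points on curves comes from their paper. The infinite families described here occur only when the discriminant vanishes; see Corollary \ref{targets}. Lesieutre \cite{lesieutre} constructs a fibration as in Theorem \ref{threefolds}(2) when the rays form an infinite orbit of an automorphism of positive entropy.

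We should point out the limits of these results. They describe one step of the minimal model program. They do not give a global description of the coextremal rays, and they say nothing about termination of flips. The group $\Gamma_{X}$ need not preserve the nef cone, so the rays may fill only part of each orbit. Finally, the restriction to divisorial rays is necessary: Example \ref{smallrays} gives, in each dimension $n \geq 4$, a smooth variety with infinitely many small $K_{X}$-negative rays for which $\Gamma_{X}$ is finite.

The proof of Theorem \ref{structure} runs as follows. Put $F(x) = x^{n}$ and regard a curve class as a linear form. If $C$ spans a divisorial ray with divisor $E$, then $C$ divides the derivative $\partial_{E}F$. This condition is algebraic, so it persists on the Zariski closure of the set of rays. On each component of the closure we first show that the matrix of intersection numbers $E \cdot C'$ can be made symmetric by rescaling. This is elementary if the component spans at least four dimensions. In dimension three it can fail for purely algebraic reasons, and we combine Siegel's theorem with a Fuchsian differential equation to exclude the exceptions. We then prove that the quotient $\partial_{E}F/C$ is constant on the component, and the orthogonal symmetry of $F$ follows at once.

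\section{Preliminaries}

We work over $\C$ and refer to \cite{km} for the minimal model program. Let $X$ be a normal projective variety of dimension $n \geq 2$. We write $N^{1}(X)_{\Z}$ for the lattice of numerical classes of Cartier divisors, and indicate extension of scalars by a subscript. We often use the same letter for a divisor or a curve and for its class. Elements of $N_{1}(X)_{\C}$ are viewed as linear forms on $N^{1}(X)_{\C}$.

Throughout, $F(x) = x^{n}$ and $\partial_{v}$ is the derivative in the direction $v$, so that
\begin{equation*}
\partial_{v}F(x) = n\, v \cdot x^{n-1}, \qquad \partial_{v}\partial_{w}F(x) = n(n-1)\, v \cdot w \cdot x^{n-2}.
\end{equation*}
By the Hodge Index Theorem, the Hessian of $F$ at an ample class $H$ is non-degenerate, and it is negative definite on the real classes $v$ with $v \cdot H^{n-1} = 0$.

\begin{lem} \label{hessian}
The map $v \mapsto \partial_{v}F$ is injective on $N^{1}(X)_{\C}$. Up to scalars, there are only finitely many linear forms $\ell$ such that $\ell^{2}$ divides $\partial_{v}F$ for some $v \neq 0$.
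\end{lem}

\begin{proof}
The Hessian determinant of $F$ is a non-zero polynomial, which gives the first claim. If $\ell^{2}$ divides $\partial_{v}F$, then $v$ is in the kernel of the Hessian at every point of $\ell^{\perp}$. So $\ell$ divides the Hessian determinant.
\end{proof}

From now on $(X,\Delta)$ is a projective $\Q$-factorial klt pair. If $R$ is a $(K_{X}+\Delta)$-negative ray of fiber type then $F$ vanishes on $R^{\perp}$, so there are at most $n$ such rays.

\begin{defn}
An extremal ray $R$ of $\overline{NE}_{1}(X)$ is \emph{divisorial} if $(K_{X}+\Delta) \cdot R \leq 0$ and there is a prime divisor $E_{R}$ with $E_{R} \cdot R < 0$ that is covered by curves with class in $R$.
\end{defn}

Such a ray is negative for the klt pair $(X,\Delta+\epsilon E_{R})$ when $\epsilon>0$ is small. So it has a contraction $f: X \to Y$ with exceptional locus $E_{R}$, and $f^{*}N^{1}(Y)_{\Z} = N^{1}(X)_{\Z} \cap R^{\perp}$. Every prime divisor other than $E_{R}$ is non-negative on $R$.

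The classes of Weil divisors generate a lattice $\Lambda \subset N^{1}(X)_{\Q}$. Indeed, if $X' \to X$ is a resolution, the negativity lemma shows that numerically trivial divisors push forward to numerically trivial divisors, so $\Lambda$ is a quotient of $N^{1}(X')_{\Z}$.

\begin{lem} \label{basic}
Let $R$ be a divisorial ray and put $E = E_{R}$. Let $\delta<1$ be the largest coefficient of $\Delta$.
\begin{enumerate}
\item $R$ is spanned by a curve $C_{R}$ with
\begin{equation*}
0 \leq -(K_{X}+\Delta) \cdot C_{R} \leq 2n, \qquad 0 < -E \cdot C_{R} \leq \frac{2n}{1-\delta}.
\end{equation*}
In particular $E_{R} \cdot C_{R}$ takes finitely many values as $R$ varies.
\item For $v \in N^{1}(X)_{\C}$, the linear form $C_{R}$ divides $\partial_{v}F$ if and only if $v$ is a multiple of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f: X \to Y$ be the contraction. For (1) we follow \cite{kawamata}. Let $c$ be the coefficient of $E$ in $\Delta$. The divisor $D = -(K_{X}+\Delta+(1-c)E)$ is $f$-ample. Let $T$ be a connected component of a general fiber of the normalization of $E$ over $f(E)$. By adjunction $-D|_{T} \equiv K_{T}+\Theta$ with $\Theta \geq 0$. A general complete intersection curve $B$ in $T$ lies in the smooth locus and satisfies $-K_{T} \cdot B \geq D \cdot B > 0$. The Miyaoka--Mori theorem \cite[II.5.8]{kollar} gives a rational curve in $T$ whose $D$-degree is at most
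\begin{equation*}
2 \dim T \cdot \frac{D \cdot B}{-K_{T} \cdot B} \leq 2n.
\end{equation*}
Its image $C_{R}$ in $X$ satisfies both inequalities. Since $E \in \Lambda$, the numbers $E_{R} \cdot C_{R}$ have bounded denominators.

For (2), a class $x \in R^{\perp}$ is pulled back from $Y$ and $\dim f(E) \leq n-2$, so $E \cdot x^{n-1} = 0$. Thus $C_{R}$ divides $\partial_{E}F$. Conversely, suppose that $C_{R}$ divides $\partial_{v}F$. After subtracting a multiple of $E$ we may assume $v \in R^{\perp}$. Then $\partial_{v}$ annihilates $F|_{R^{\perp}}$, which is the intersection form of $Y$. Lemma \ref{hessian} applied to $Y$ gives $v=0$.
\end{proof}

We will need two classical facts.

\begin{thrm}[Siegel; see \cite{serre}, Chapter 7] \label{siegel}
Suppose that an irreducible closed curve in $\C^{N}$ contains infinitely many points of a lattice in $\Q^{N}$. Then its normalization is isomorphic to $\C$ or $\C^{*}$.
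\end{thrm}

\begin{lem}[Fuchs] \label{fuchs}
Let $y_{1},\dots,y_{k}$ be linearly independent algebraic functions of $\lambda$, and put $\theta = \lambda\, d/d\lambda$. If the operator $\theta^{k} + c_{k-1}\theta^{k-1} + \dots + c_{0}$ annihilates every $y_{j}$, then the coefficients $c_{i}$ are bounded as $\lambda \to 0$ and as $\lambda \to \infty$.
\end{lem}

\begin{proof}
Expand the $y_{j}$ in Puiseux series at the end in question, and change basis so that their leading exponents $a_{j}$ are distinct. Then $\theta^{i}y_{j}/y_{j}$ tends to $a_{j}^{i}$. So the $c_{i}$ solve a linear system with bounded right hand side whose matrix tends to an invertible Vandermonde matrix.
\end{proof}

\section{Families of Divisorial Rays} \label{familysection}

In this section we study the Zariski closure of the set of divisorial rays. The outcome is Proposition \ref{constant}, from which the main theorems will follow quickly.

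Let $\mathcal{R}$ be the set of divisorial rays $R$ such that $C_{R}^{2}$ does not divide $\partial_{E_{R}}F$. By Lemma \ref{hessian} this omits only finitely many divisorial rays. The Zariski closure in $N_{1}(X)_{\C}$ of the union of the rays in $\mathcal{R}$ is a cone with finitely many irreducible components. We call a component of dimension at least two a \emph{family}. All but finitely many divisorial rays lie in a family.

For the rest of the section fix a family $Z$. The rays of $\mathcal{R}$ contained in $Z$ are Zariski dense in it. Let $U \subset N_{1}(X)_{\C}$ be the span of $Z$. It is defined over $\Q$, and we identify its dual $U^{*}$ with $N^{1}(X)_{\C}/U^{\perp}$.

For $0 \neq C \in Z$, consider the kernel of the linear map $v \mapsto \partial_{v}F|_{C^{\perp}}$. Its dimension is upper semicontinuous, and by Lemma \ref{basic} it equals one on a dense subset. Hence there is a dense open subcone $Z^{\circ} \subset Z$, and a regular map $C \mapsto E(C) \in N^{1}(X)_{\C}$ on $Z^{\circ}$, such that
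\begin{equation} \label{factor}
\partial_{E(C)}F = C\, G_{C}, \qquad C \nmid G_{C}, \qquad C(E(C)) \neq 0.
\end{equation}
We are free to shrink $Z^{\circ}$ and to multiply $E(C)$ by a non-vanishing function. Let $\overline{E}(C)$ be the image of $E(C)$ in $U^{*}$.

\begin{lem} \label{rankthree}
The vectors $\overline{E}(C)$ span a space of dimension at least three. In particular $\dim U \geq 3$.
\end{lem}

\begin{proof}
A prime divisor $E$ belongs to at most $n-1$ divisorial rays, since each of them gives a linear factor of $\partial_{E}F$. So we can choose five rays of $\mathcal{R}$ in $Z^{\circ}$, with curves $C_{j}$ and distinct divisors $E_{j}$. If the lemma fails, the restrictions of the $C_{j}$ to the real span of the $E_{i}$ are five non-zero vectors in a plane. Three of them lie in an open half-plane, so one of them, say that of $C_{1}$, is a non-negative combination of two others. This is impossible, because $E_{1} \cdot C_{1} < 0$ and $E_{1} \cdot C_{j} \geq 0$ for $j \neq 1$.
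\end{proof}

It is convenient to study all the forms that behave like $F$. Let $\mathcal{A}$ be the set of homogeneous polynomials $\Phi$ on $N^{1}(X)_{\C}$ such that $C$ divides $\partial_{E(C)}\Phi$ for every $C \in Z^{\circ}$. If $\Phi \in \mathcal{A}$ and $z \in U^{\perp}$, then $\partial_{z}\Phi \in \mathcal{A}$. Write $\partial_{E(C)}\Phi = C\,G^{\Phi}_{C}$. Since partial derivatives commute,
\begin{equation} \label{mixed}
C(E(C'))\, G^{\Phi}_{C} = C'(E(C))\, G^{\Phi}_{C'} \qquad \textrm{on } C^{\perp} \cap C'^{\perp}.
\end{equation}

\begin{prop} \label{symmetric}
After shrinking $Z^{\circ}$ and rescaling $E(C)$, there is a symmetric bilinear form $b$ on $U$ such that $C'(E(C)) = b(C,C')$ for all $C \in Z^{\circ}$ and $C' \in U$.
\end{prop}

When $\dim U = 3$ this does not follow from \eqref{factor} alone. For instance, the singular polar conics of a smooth plane cubic give a one-parameter family of solutions of \eqref{factor}. The next lemma uses the integrality of the rays to rule out such examples.

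\begin{lem} \label{plane}
Suppose that $\dim U = 3$. Let $\varphi$ be an irreducible form of degree $k$ on $U^{*}$ such that $C$ divides $\partial_{\overline{E}(C)}\varphi$ for every $C \in Z^{\circ}$. Then $k=2$.
\end{lem}

\begin{proof}
The $\overline{E}(C)$ span $U^{*}$ by Lemma \ref{rankthree}, so $k \neq 1$. Suppose that $k \geq 3$. Since $\varphi$ is irreducible, the map $v \mapsto \partial_{v}\varphi$ is injective and the polars $\partial_{v}\varphi$ have no common factor.

First assume that $Z = U$. A polar has finitely many linear factors, so $[C] \mapsto [\overline{E}(C)]$ is a dominant map of projective planes. Thus the general polar has a linear factor. By Bertini's theorem the net of polars is composed with a pencil, so the components of its general members vary in a one-parameter family. But a general line is such a component, a contradiction.

So $Z$ is the cone over a curve. Consider the rank one projections
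\begin{equation*}
\frac{\overline{E}(C) \otimes C}{C(E(C))} \in \mathrm{End}(U^{*}), \qquad C \in Z^{\circ}.
\end{equation*}
Their closure is an irreducible affine curve consisting of idempotents of trace one. By Lemma \ref{basic}(1), the infinitely many points coming from divisorial rays lie in a fixed rational lattice. By Theorem \ref{siegel} the curve is dominated by $\C^{*}$. Line bundles on $\C^{*}$ are trivial, so we obtain Laurent polynomials $C(\lambda) \in U$ and $e(\lambda) \in U^{*}$, whose values span $U$ and $U^{*}$, such that
\begin{equation*}
C(e) = 1, \qquad \partial_{e}\varphi = C\, g.
\end{equation*}
Here $g(\lambda)$ is a Laurent polynomial with values in forms of degree $k-2$.

Write $\mathrm{top}$ and $\mathrm{bot}$ for the highest and lowest exponents of a Laurent polynomial, and $\mathrm{wd} = \mathrm{top} - \mathrm{bot}$. Then $\mathrm{wd}(e) = \mathrm{wd}(C) + \mathrm{wd}(g)$. If $\mathrm{wd}(g)=0$ then all the polars have a common factor. So it suffices to prove that $\mathrm{wd}(e) \leq \mathrm{wd}(C)$.

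Near a general point $\lambda_{0}$, consider the linear differential equation
\begin{equation*}
\theta x = -(\theta C)(x)\, e, \qquad x(\lambda) \in U^{*}.
\end{equation*}
The function $C(x)$ is constant along any solution. Let $\mathcal{S}$ be the two-dimensional space of solutions with $C(x)=0$. Since $\partial_{e}\varphi$ vanishes on $C^{\perp}$, the function $\varphi(x)$ is constant for $x \in \mathcal{S}$.

We claim that the elements of $\mathcal{S}$ are algebraic functions. For general $\lambda$ the line $C^{\perp}$ avoids the singular points of the plane curve $\varphi = 0$. At each point of intersection the tangent line contains $e$, while $C^{\perp}$ does not. So the line meets the curve in $k \geq 3$ distinct points. Choose a basis $x_{1},x_{2}$ of $\mathcal{S}$ such that $\varphi$ vanishes on $x_{1}$, $x_{2}$ and $x_{1}+x_{2}$, and a constant $c$ with $\varphi(x_{1}+cx_{2}) \neq 0$. The points $[x_{1}]$, $[x_{2}]$, $[x_{1}+x_{2}]$ depend algebraically on $\lambda$. They determine $(x_{1},x_{2})$ up to a common factor, and the constant value of $\varphi(x_{1}+cx_{2})$ determines the $k$th power of that factor. This proves the claim.

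The three coordinates of $C(\lambda)$ are linearly independent. By Lemma \ref{fuchs},
\begin{equation*}
\theta^{3}C = p_{2}\,\theta^{2}C + p_{1}\,\theta C + p_{0}\,C
\end{equation*}
for rational functions $p_{i}$ that are bounded at $0$ and $\infty$. Put $s_{i} = (\theta^{i}C)(e)$, so that $s_{0}=1$. For $x \in \mathcal{S}$ put $u = (\theta C)(x)$ and $v = (\theta^{2}C)(x)$. Then $\theta u = v - s_{1}u$ and $\theta v = p_{2}v + p_{1}u - s_{2}u$, and therefore
\begin{equation*}
\theta^{2}u = (p_{2}-s_{1})\,\theta u + (p_{1} + p_{2}s_{1} - \theta s_{1} - s_{2})\,u.
\end{equation*}
If $u=0$ then $x$ is a constant vector annihilated by every $C(\lambda)$, so $x=0$. Thus this equation has two independent algebraic solutions, and its coefficients are bounded at $0$ and $\infty$ by Lemma \ref{fuchs}. It follows that the Laurent polynomial $s_{1}$ is constant, and then that $s_{2}$ is constant.

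Choose a basis of $U$ in which the coordinates $C_{1},C_{2},C_{3}$ of $C$ have distinct highest exponents, and let $e_{j}$ be the dual coordinates of $e$. We have
\begin{equation*}
s_{i} = \sum_{j} \frac{\theta^{i}C_{j}}{C_{j}}\, C_{j}e_{j} \qquad (i=0,1,2),
\end{equation*}
and the matrix $(\theta^{i}C_{j}/C_{j})$ tends to an invertible Vandermonde matrix as $\lambda \to \infty$. So each $C_{j}e_{j}$ is bounded at $\infty$, which gives $\mathrm{top}(e) \leq -\mathrm{bot}(C)$. The same argument at $0$ gives $\mathrm{bot}(e) \geq -\mathrm{top}(C)$. Hence $\mathrm{wd}(e) \leq \mathrm{wd}(C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{symmetric}:]
We separate into two cases.

First suppose that $\dim U \geq 4$. We check the cyclic product criterion familiar from the theory of Cartan matrices \cite{vinberg}. Put $a(C,C') = C(E(C'))$, and let $C_{1},C_{2},C_{3}$ be general points of $Z^{\circ}$. By \eqref{factor}, $G_{C_{1}}$ is non-zero on $C_{1}^{\perp}$. The irreducible cone $Z$ spans $U/\langle C_{1} \rangle$ and $U/\langle C_{1},C_{2} \rangle$, which both have dimension at least two. Since a non-zero polynomial vanishes on only finitely many hyperplanes, $G_{C_{1}}$ remains non-zero on $C_{1}^{\perp} \cap C_{2}^{\perp}$, and then on $C_{1}^{\perp} \cap C_{2}^{\perp} \cap C_{3}^{\perp}$. Applying \eqref{mixed} three times on this subspace, we find
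\begin{equation*}
a(C_{1},C_{2})\,a(C_{2},C_{3})\,a(C_{3},C_{1}) = a(C_{2},C_{1})\,a(C_{3},C_{2})\,a(C_{1},C_{3}).
\end{equation*}
By continuity this holds for all triples. Fix $C_{0} \in Z^{\circ}$. The function $a(C,C_{0})/a(C_{0},C)$ is defined and non-zero at $C = C_{0}$, hence on a dense open subcone. After multiplying $E(C)$ by it, the identity above says that $a$ is symmetric. Since $a(C,C')$ is linear in $C$ and $Z^{\circ}$ spans $U$, it is the restriction of a symmetric bilinear form $b$.

Now suppose that $\dim U = 3$. Let $W$ be the span of the $E(C)$. By Lemma \ref{rankthree} we have $W + U^{\perp} = N^{1}(X)_{\C}$. Choose $\Phi \in \mathcal{A}$ of least degree such that $\partial_{w}\Phi \neq 0$ for some $w \in W$. It exists because $F \in \mathcal{A}$, and its degree is at least two. By minimality, $\partial_{w}\partial_{z}\Phi = 0$ for all $w \in W$ and $z \in U^{\perp}$. In particular, for $\zeta \in W \cap U^{\perp}$ every derivative of $\partial_{\zeta}\Phi$ vanishes, so $\partial_{\zeta}\Phi = 0$. Thus $\Phi|_{W}$ descends to a form $\psi$ on $W/(W \cap U^{\perp}) = U^{*}$. For $w \in W$ with image $\overline{w} \in U^{*}$, the polynomial $\partial_{w}\Phi$ is pulled back from $U^{*}$, so it equals $\partial_{\overline{w}}\psi$. Hence $\psi \neq 0$, and $C$ divides $\partial_{\overline{E}(C)}\psi$.

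Factor $\psi = \prod \varphi_{i}^{m_{i}}$ into distinct irreducible forms. For general $C$, the restrictions of the $\varphi_{i}$ to $C^{\perp}$ are non-zero and pairwise coprime, and
\begin{equation*}
\sum_{i} m_{i}\, \frac{\partial_{\overline{E}(C)}\varphi_{i}}{\varphi_{i}} = 0 \qquad \textrm{on } C^{\perp}.
\end{equation*}
So no summand has a pole on $C^{\perp}$. Being homogeneous of degree $-1$, each summand vanishes there. By Lemma \ref{plane}, $\varphi_{1}$ is a non-degenerate quadratic form. Rescale $E(C)$ so that $\partial_{\overline{E}(C)}\varphi_{1} = C$. Then we may take for $b$ the inverse of the Hessian of $\varphi_{1}$.
\end{proof}

We keep the normalization of Proposition \ref{symmetric}. Thus $\overline{E}(C) = BC$, where $B: U \to U^{*}$ is the linear map defined by $b$. It has rank at least three by Lemma \ref{rankthree}, and $b(C,C) \neq 0$ on $Z^{\circ}$.

\begin{prop} \label{constant}
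For every $\Phi \in \mathcal{A}$ the polynomial $G^{\Phi}_{C}$ is independent of $C \in Z^{\circ}$.
\end{prop}

\begin{proof}
We argue by induction on the degree of $\Phi$, and write $G_{C} = G^{\Phi}_{C}$. If the degree is at most one then $G_{C}=0$.

We first find a form $G_{0}$ such that $G_{C} \equiv G_{0}$ modulo $C$ for all $C$. By \eqref{mixed}, $G_{C} = G_{C'}$ on $C^{\perp} \cap C'^{\perp}$ whenever $b(C,C') \neq 0$. Choose general points $C_{1},\dots,C_{N}$ of $Z^{\circ}$ with $N > \deg \Phi$; any three of them are linearly independent. Suppose that a form $G_{0}$ of degree $\deg \Phi - 2$ agrees with $G_{C_{i}}$ on $C_{i}^{\perp}$ for $i<j$. Then the restriction of $G_{C_{j}} - G_{0}$ to $C_{j}^{\perp}$ is divisible by $C_{1} \cdots C_{j-1}$. Adding a multiple of this product to $G_{0}$, we may arrange agreement for $i=j$ as well. Once $j=N$, the difference $G_{C}-G_{0}$ for general $C$ vanishes on $N$ distinct hyperplanes of $C^{\perp}$, hence on all of $C^{\perp}$. By continuity we may write, for every $C \in Z^{\circ}$,
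\begin{equation} \label{secondorder}
\partial_{E(C)}\Phi = C\,G_{0} + C^{2}H_{C}.
\end{equation}
We must show that $H_{C}=0$.

Let $z \in U^{\perp}$. By induction applied to $\partial_{z}\Phi$, the polynomial $\partial_{z}G_{C}$ is independent of $C$. So $C\,\partial_{z}H_{C} = \partial_{z}G_{C} - \partial_{z}G_{0}$ is a fixed polynomial with infinitely many linear factors, and it must vanish. Thus $H_{C}$ is a polynomial on $U^{*}$.

Choose a basis $C_{1},\dots,C_{r}$ of $U$ inside $Z^{\circ}$, and let $\Psi: U^{*} \to U^{*}$ be the polynomial map with $C_{i} \circ \Psi = C_{i}^{2}H_{C_{i}}$. If $C = \sum \alpha_{i}C_{i}$ lies in $Z^{\circ}$, then $\zeta = E(C) - \sum \alpha_{i}E(C_{i})$ lies in $U^{\perp}$. So $\varphi_{C} = \partial_{\zeta}\Phi$ is an element of $\mathcal{A}$ of smaller degree, and \eqref{secondorder} gives
\begin{equation} \label{psi}
C^{2}H_{C} = \varphi_{C} + C \circ \Psi.
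\end{equation}
In particular $\varphi_{C}$ is a polynomial on $U^{*}$. By induction there is a form $G'$ with $\partial_{BC'}\varphi_{C} = C'G'$ for all $C' \in Z^{\circ}$, and by linearity for all $C' \in U$. Therefore every $\varphi_{C}$ is annihilated by the linear vector fields
\begin{equation*}
\xi_{C',C''} = C''\,\partial_{BC'} - C'\,\partial_{BC''} \qquad (C',C'' \in U)
\end{equation*}
on $U^{*}$, and by their brackets.

Let $\xi$ be any polynomial vector field that annihilates every $\varphi_{C}$, and let $\xi\Psi$ denote the componentwise derivative. By \eqref{psi}, $C \circ \xi\Psi$ is divisible by $C$. So for $x \in U^{*}$ the vector $(\xi\Psi)(x)$ is annihilated by every $C \in Z^{\circ} \cap x^{\perp}$. A general hyperplane section of an irreducible non-degenerate projective variety of positive dimension spans the hyperplane. It follows that $\xi\Psi = \omega_{\xi}\, x$ for a rational function $\omega_{\xi}$.

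Now let $\xi,\eta$ be two of the fields $\xi_{C',C''}$. Applying the last remark to $[\eta,\xi]$ shows that
\begin{equation*}
\omega_{\xi}\,\eta(x) - \omega_{\eta}\,\xi(x) \in \C x.
\end{equation*}
The values of the fields $\xi_{C',C''}$ at $x \neq 0$ span $B(x^{\perp})$, which has dimension at least two. For general $x$ this space does not contain $x$: if $b$ is degenerate then $x \notin B(U)$, and otherwise $x = BC'$ with $C'(x) = b(C',C') \neq 0$. Choosing $\eta$ with $\eta(x) \notin \C\,\xi(x)$, we conclude that $\omega_{\xi}=0$.

By \eqref{psi}, every $\xi_{C',C''}$ therefore annihilates $C^{2}H_{C}$. If $H_{C} \neq 0$, then comparing powers of $C$ shows that $C$ divides $\xi_{C',C''}(C)$. But
\begin{equation*}
\xi_{C',C}(C) = b(C,C')\,C - b(C,C)\,C'
\end{equation*}
is not a multiple of $C$ for general $C'$. So $H_{C}=0$.
\end{proof}

\section{Hyperbolic Lattices}

We now translate Proposition \ref{constant} into a statement about the N\'eron--Severi space.

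\begin{proof}[Proof of Theorem \ref{structure}:]
We construct one decomposition for each family $Z$, using the notation of Section \ref{familysection}. By Proposition \ref{constant} there is a non-zero form $G$ with $\partial_{E(C)}F = C\,G$ on $Z^{\circ}$. Since $v \mapsto \partial_{v}F$ is injective and linear, there is an injective linear map $\beta: U \to N^{1}(X)_{\C}$ such that
\begin{equation} \label{beta}
\partial_{\beta C}F = C\,G \qquad \textrm{for all } C \in U,
\end{equation}
and $b(C,C') = C'(\beta C)$. Multiply $G$, $\beta$ and $b$ by a constant so that $\beta C_{R} = E_{R}$ for one divisorial ray $R$ in $Z$. Then all three are defined over $\Q$, and $G$ is positive on ample classes.

Let $R$ be any divisorial ray in $Z$. By Lemma \ref{basic}(2) we have $E_{R} = \mu_{R}\,\beta C_{R}$ for some scalar $\mu_{R}$, and evaluating \eqref{beta} at an ample class shows that $\mu_{R}>0$. In particular distinct rays in $Z$ have distinct divisors, and
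\begin{equation} \label{signs}
b(C_{R},C_{R}) < 0, \qquad b(C_{R},C_{R'}) \geq 0 \quad (R \neq R').
\end{equation}

Fix an ample class $H$, and let $C \in U$ be a non-zero real class with $C(H)=0$. By \eqref{beta}, $\partial_{\beta C}F(H) = 0$ and $\partial_{\beta C}^{2}F(H) = b(C,C)\,G(H)$. The Hodge Index Theorem gives $b(C,C)<0$. So $b$ is negative definite on a hyperplane. If $b$ were negative semidefinite, then by \eqref{signs} the Euclidean space $(U_{\R}/\ker b,\,-b)$ would contain infinitely many non-zero vectors with pairwise angles at least $\pi/2$. This is impossible, so $b$ has signature $(1,\dim U - 1)$.

Let $W_{a}$ and $V_{a}$ be the rational points of $\beta(U)$ and $U^{\perp}$. They are complementary because $b$ is non-degenerate. Define $q_{a}(\beta C,\beta C') = b(C,C')$. Together with Lemma \ref{rankthree} this proves (1). Since $C(w+z) = q_{a}(\beta C,w)$ for $C \in U$, we also obtain (3).

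By \eqref{beta}, the vector fields $C''\partial_{\beta C'} - C'\partial_{\beta C''}$ annihilate $F$. They span the Lie algebra of $\mathrm{SO}(W_{a},q_{a})$, acting trivially on $V_{a}$. The invariant polynomials of this group on $W_{a}$ are generated by $q_{a}$, which proves (2).

Finally,
\begin{equation*}
q_{a}(E_{R})\; b(C_{R},C_{R}) = \mu_{R}^{2}\, b(C_{R},C_{R})^{2} = (E_{R} \cdot C_{R})^{2}.
\end{equation*}
The two factors on the left are negative rational numbers with bounded denominators, since $E_{R}$ and $C_{R}$ lie in fixed lattices. The right hand side is bounded by Lemma \ref{basic}(1). This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}:]
Fix an index $a$ and put $\Lambda_{a} = \Lambda \cap W_{a}$. Let $\mathrm{O}(\Lambda_{a},q_{a})$ act on $N^{1}(X)_{\Q}$, trivially on $V_{a}$. It preserves $F$ by Theorem \ref{structure}(2). A sufficiently deep congruence subgroup $\Gamma_{a}$ also preserves $N^{1}(X)_{\Z}$, so $\Gamma_{a} \subset \Gamma_{X}$.

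The vectors of a given non-zero norm in a non-degenerate lattice form finitely many orbits under its orthogonal group \cite[Theorem 6.9]{bhc}, and hence under any subgroup of finite index. By Theorem \ref{structure}(4), the classes $E_{R}$ attached to the index $a$ lie in finitely many $\Gamma_{a}$-orbits. By (3), the class $E_{R}$ determines $R$ in a $\Gamma_{a}$-equivariant way.
\end{proof}

\begin{cor} \label{targets}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair of dimension $n$, and let $f: X \to Y$ range over the contractions of its divisorial rays.
\begin{enumerate}
\item The lattices $N^{1}(Y)_{\Z}$, with their intersection forms, fall into finitely many isomorphism classes.
\item If $\Delta$ is a $\Q$-divisor, then $(K_{Y}+f_{*}\Delta)^{n}$ takes finitely many values.
\item If $n \geq 3$ and $F$ has non-zero discriminant, there are only finitely many $f$.
\end{enumerate}
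\end{cor}

\begin{proof}
Since $f^{*}N^{1}(Y)_{\Z} = N^{1}(X)_{\Z} \cap R^{\perp}$, (1) follows from Theorem \ref{orbits}.

For (2), we have $f^{*}(K_{Y}+f_{*}\Delta) = K_{X}+\Delta - tE_{R}$, where $t$ takes finitely many values by Lemma \ref{basic}(1). Suppose that $R$ is attached to the index $a$, and write $K_{X}+\Delta = w+z$. Then $w - tE_{R}$ is orthogonal to $E_{R}$, so $q_{a}(w-tE_{R}) = q_{a}(w) - t^{2}q_{a}(E_{R})$ takes finitely many values. Now apply Theorem \ref{structure}(2).

For (3), suppose that there is at least one decomposition. Then $F = \sum_{k} q_{a}(w)^{k}P_{k}(z)$ with $P_{k}$ homogeneous of degree $n-2k$. At a non-zero complex point with $z=0$ and $q_{a}(w)=0$, each term vanishes to order at least $n-k \geq 2$. So the hypersurface $F=0$ is singular.
\end{proof}

\subsection*{Small Rays}

A small contraction imposes no condition like \eqref{factor} on the intersection form. Moreover, its exceptional locus misses a general curve, and blowing up such a curve destroys the symmetries of $F$. The next example exploits this.

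\begin{exmple} \label{smallrays}
For each $n \geq 4$ we construct a smooth projective $n$-fold $X$ with infinitely many $K_{X}$-negative extremal rays such that $\Gamma_{X}$ is finite.

Let $S$ be a smooth rational surface with infinitely many $(-1)$-curves, and let $S^{[2]}$ be its Hilbert scheme of two points. Given a $(-1)$-curve $e$, let $\sigma: S \to S'$ be its contraction and let $A$ be very ample on $S'$. Then $2\sigma^{*}A - e$ is very ample, so $3\sigma^{*}A - e$ embeds $S$ with $e$ as its only line. Sending a subscheme of length two to the line it spans defines a morphism from $S^{[2]}$ to a Grassmannian. Its only positive-dimensional fiber is the plane $P_{e} = e^{[2]} \cong \PP^{2}$. The canonical bundle of $S^{[2]}$ is induced by $K_{S}$, so its degree on a line $\{ p + x \mid x \in e \}$ of $P_{e}$ is $K_{S} \cdot e = -1$.

Put $M = S^{[2]} \times \PP^{n-4}$. Stein factorization gives a contraction $M \to M_{e}$ with exceptional locus $P_{e} \times \PP^{n-4}$. Let $H$ be very ample on $M$, and let $B$ be a very general complete intersection curve of class $H^{n-1}$. It avoids all these countably many loci of codimension two. Let $\pi: X \to M$ be the blow-up of $B$, with exceptional divisor $E$. The morphism from $X$ to the blow-up of $M_{e}$ along $B$ contracts exactly the curves in the planes $P_{e} \times \{ \mathrm{pt} \}$. So each $e$ gives a different small $K_{X}$-negative extremal ray.

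Write classes on $X$ as $\pi^{*}y + tE$. Then
\begin{equation*}
\partial_{E}F = t^{n-2}\left( (-1)^{n}n(n-1)\, y \cdot B + n\,E^{n}\, t \right).
\end{equation*}
Since $n \geq 4$, Lemma \ref{hessian} shows that a subgroup of finite index in $\Gamma_{X}$ fixes the linear form $t$. By Lemma \ref{basic}(2) it also fixes $E$. So it acts faithfully on $N^{1}(M)_{\Z}$, preserving the intersection form and the linear form $B = H^{n-1}$. It therefore permutes the finitely many isolated solutions of the equation $y^{n-1} = H^{n-1}$ in $N^{1}(M)_{\C}$. The class $H$ is one of them, because the Hessian at $H$ is non-degenerate. The stabilizer of $H$ preserves a lattice and a definite form on the primitive classes, so it is finite. Thus $\Gamma_{X}$ is finite.
\end{exmple}

\section{Smooth Threefolds}

In this section we prove Theorem \ref{threefolds}. Let $X$ be a simply connected smooth projective threefold and take $\Delta = 0$. By \cite{mori}, every $K_{X}$-negative extremal ray is divisorial or of fiber type. If $E_{R}$ is contracted to a point then $C_{R}^{2}$ divides $\partial_{E_{R}}F$. So, again by \cite{mori}, all but finitely many of these rays are blow-downs to smooth curves.

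The arguments of Section \ref{familysection} and the proof of Theorem \ref{structure} apply to any subset of $\mathcal{R}$, and we apply them to the set of these blow-downs. Fix one of the resulting families $Z$, with decomposition $N^{1}(X)_{\Q} = W \oplus V$ and form $q$. Let $\mathcal{E}$ be the set of exceptional divisors of the blow-downs in $Z$. Each $E \in \mathcal{E}$ is a $\PP^{1}$-bundle over a curve, and we denote its fiber by $C_{E}$. Since these rays are Zariski dense in $Z$, the set $\mathcal{E}$ spans $W$ even after removing finitely many elements. By Theorem \ref{structure}(2), the restriction of the cubic form $F$ to $W$ is a polynomial in $q$, so
\begin{equation} \label{vanishing}
F|_{W} = 0.
\end{equation}

To produce diffeomorphisms we use Sullivan's theorem, in the form it takes for formal manifolds.

\begin{thrm}[\cite{sullivan}, Theorems 12.7 and 13.3, and \cite{dgms}] \label{sullivan}
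Let $X$ be a simply connected compact K\"ahler manifold of complex dimension at least three. In the group of graded ring automorphisms of $H^{*}(X,\Z)/\mathrm{torsion}$ that fix the rational Pontryagin classes, those induced by diffeomorphisms form a subgroup of finite index.
\end{thrm}

To produce fibrations we need a supply of nef divisors.

\begin{lem} \label{nef}
Let $D$ be an effective combination of divisors in $\mathcal{E}$ such that $D \cdot C_{E} \geq 0$ for every $E \in \mathcal{E}$. Then $D$ is nef.
\end{lem}

\begin{proof}
Fix $E \in \mathcal{E}$ and put $\xi = -E|_{E}$, so that $\xi \cdot C_{E} = 1$. If $v \in W$ and $v \cdot C_{E} = 0$, then $v|_{E}$ is numerically a multiple of $C_{E}$. By \eqref{vanishing} we have $v \cdot E^{2} = 0$, so $v|_{E} \equiv 0$. Thus for every $w \in W$ and every curve $\gamma \subset E$,
\begin{equation} \label{restriction}
w \cdot \gamma = (w \cdot C_{E})(\xi \cdot \gamma).
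\end{equation}

Suppose that $\xi \cdot \gamma < 0$ for an irreducible curve $\gamma \subset E$. The other elements of $\mathcal{E}$ span $W$ and are non-negative on $C_{E}$, so some $E' \neq E$ has $E' \cdot C_{E} > 0$. Then $E' \cdot \gamma < 0$, and so $\gamma \subset E'$. Applying \eqref{restriction} to both $E$ and $E'$, we see that $C_{E}$ and $C_{E'}$ are proportional on $W$. They both vanish on $V$, so they span the same ray, a contradiction.

Hence $\xi$ is nef. By \eqref{restriction}, $D$ is nef on each component of its support, and therefore nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threefolds}:]
It suffices to treat the rays of the fixed family $Z$.

We begin with (1). Let $T \subset H^{2}(X,\Q)$ be the space of classes having degree zero on every curve. By the Lefschetz theorems, $H^{2}(X,\Q) = W \oplus V \oplus T$. The second homology of a ruled surface is spanned by curves, so $T$ restricts to zero on each $E \in \mathcal{E}$. Thus the cup product $W \cdot T$ vanishes. It follows that $\mathrm{O}(W,q)$, acting trivially on $V \oplus T$, preserves the cubic form on all of $H^{2}(X,\Q)$.

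Let this group act dually on $H^{4}(X,\Q)$ and trivially in the other degrees. Since $H^{1}(X,\Q)=0$, it acts by ring automorphisms. A $\PP^{1}$-bundle over a curve has signature zero, so for $E \in \mathcal{E}$ the signature theorem and \eqref{vanishing} give
\begin{equation*}
p_{1}(X) \cdot E = p_{1}(E) + E^{3} = 0.
\end{equation*}
Hence $p_{1}(X)$ vanishes on $W$ and is fixed by $\mathrm{O}(W,q)$. A congruence subgroup of $\mathrm{O}(\Lambda \cap W,q)$ preserves the integral cohomology lattice. By Theorem \ref{sullivan}, a further subgroup of finite index is induced by diffeomorphisms. We conclude as in the proof of Theorem \ref{orbits}.

We now prove (2). Choose two disjoint subsets of $\mathcal{E}$, each giving a basis of $W$. Express the sum of the first basis in terms of the second, move the negative terms to the other side, and clear denominators. We obtain effective divisors $D \equiv D'$, supported on $\mathcal{E}$ and without common components, such that the components of $D$ span $W$. Each $E \in \mathcal{E}$ is missing from $D$ or from $D'$, so $D \cdot C_{E} \geq 0$. By Lemma \ref{nef} and \eqref{vanishing}, $D$ is nef and $D^{3}=0$. In particular $\kappa(D) \leq 2$.

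Since $H^{1}(X,\mathcal{O}_{X})=0$, numerical and $\Q$-linear equivalence coincide. As the components of $D$ span $W$, every effective divisor supported on $\mathcal{E}$ is contained in a member of $|mD|$ for some $m$. So every rational function whose divisor is supported on $\mathcal{E}$ is a ratio of two sections of some $mD$. Moreover each $E \in \mathcal{E}$ occurs in the divisor of such a function, because its class is a combination of the others. This shows that $\kappa(D) \geq 1$. If $\kappa(D)=1$, then every $E \in \mathcal{E}$ is a component of a fiber of the Iitaka fibration, a rational map to a curve. All but finitely many fibers are reduced and irreducible, so two distinct elements of $\mathcal{E}$ would be numerically equivalent. This is impossible, so $\kappa(D)=2$.

Choose $m$ so that $|mD|$ has two-dimensional image. Let $\mu: X' \to X$ resolve this linear system by blowing up over $\Supp(D)$, let $M$ be the moving part, and let $X' \to S$ be the Stein factorization of the map it defines. The divisors $\mu^{*}D$ and $M$ are nef and $m\mu^{*}D - M$ is effective, so
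\begin{equation*}
0 \leq m\,\mu^{*}D \cdot M^{2} \leq (mD)^{3} = 0.
\end{equation*}
Thus a general fiber of $X' \to S$ is disjoint from $\mu^{-1}(\Supp(D))$, and $X \dashrightarrow S$ is almost holomorphic. The components of $D$ have degree zero on a general fiber and they span $W$. So every $E \in \mathcal{E}$ has degree zero on a general fiber, which means that $E$ is vertical.
\end{proof}

\end{document}
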